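\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\SL}{SL}

\title{Sprays on spaces of sections and parabolic subgroups over a relative surface}
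\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a Henselian local ring with residue field $\kappa$, let $Y$ be a smooth projective surface over $R$, and let $X\to Y$ be a scheme of parabolic subgroups of a reductive $Y$-group. For $\kappa$ finite or algebraically closed, we show that the existence of a rational section passes from $X_\kappa\to Y_\kappa$ to $X\to Y$ as soon as one Brauer class vanishes. There is no restriction on the group, on the type of the parabolic subgroups, or on the characteristic. The same holds for every $\kappa$ when the relevant line bundles lift. As a consequence, the elementary obstruction is the only obstruction to the local-global principle for projective homogeneous varieties with good reduction over function fields of $p$-adic surfaces. The proof rests on a form of comb smoothing valid over every residue field, and on the construction of dominating families of rational curves on spaces of sections of flag bundles.
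\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a Henselian local ring with residue field $\kappa$, let $Y$ be a smooth projective $R$-scheme with geometrically connected fibers, and let $G$ be a reductive $Y$-group. By a \emph{flag scheme} of $G$ we mean the $Y$-scheme $X$ of its parabolic subgroups of a given type. Suppose that $X_\kappa\to Y_\kappa$ has a rational section. Does $X\to Y$ have one? When $R$ is a discrete valuation ring, this asks whether the Tits index of $G$ over the function field of $Y$ can be read off from a single completion.

\subsection{Relative curves}
When $Y$ is a curve, the question goes back to Drinfeld--Simpson \cite{DS}, who constructed Borel reductions \'etale-locally on the base. Over a complete discrete valuation ring it belongs to the local-global theory of semi-global fields, developed by Harbater--Hartmann--Krashen \cite{HHK} and Colliot-Th\'el\`ene--Parimala--Suresh \cite{CTPS}. In that setting Gille--Parimala \cite{GP} answered it positively. Over a general Henselian base, Gille--Parimala--Suresh \cite{GPS} studied the parallel question for torsors. Bruneaux--Scavia \cite{BS} then used comb smoothing to lift sections of all separably rationally connected fibrations over curves, provided that $\kappa$ is large. For other residue fields, finite ones included, they obtain sections over extensions of coprime degrees.

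\subsection{Relative surfaces}
For surfaces the answer can be negative. Let $Y$ be the square of an elliptic curve over $\mathbb Z_p$ without complex multiplication, and let $\ell\ne p$ be a prime. The Picard number jumps on the closed fiber, so $\Pic(Y)/\ell\to\Pic(Y_\kappa)/\ell$ is not onto. By the Kummer sequence and proper base change, some nonzero class of $\Br(Y)$ vanishes on $Y_\kappa$. A Severi--Brauer scheme in this class is a counterexample.

Every flag scheme carries an obstruction of this kind. Let $Y'\to Y$ be the finite \'etale scheme formed by the vertices of the Dynkin diagram of $G$ which lie outside the Levi subgroups of type $X$. The \emph{Tits class}
\[
\beta(X)\in H^2(Y',\mathbb G_m)
\]
is the obstruction to realizing the corresponding fundamental weights by a line bundle on $X\times_YY'$. Its restriction to the function field is the elementary obstruction of the generic fiber. If $R$ is regular and $X\to Y$ has a rational section, then $\beta(X)=0$.

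For Azumaya algebras on surfaces one has the deformation methods of de Jong \cite{dJ} and Lieblich \cite{Lie}, which rely on modifications of sheaves. For general groups, de Jong--He--Starr \cite{dJHS} and Zhu \cite{Zhu} constructed rational sections over a surface defined over an algebraically closed field. Such results say nothing about the function field of a $p$-adic surface, which has cohomological dimension $4$.

\subsection{Main results}
We prove that nothing beyond the Tits class intervenes.

\begin{thm}\label{thm:main}
Let $R$ be a Henselian local ring with residue field $\kappa$, let $Y$ be a smooth projective $R$-scheme with geometrically connected fibers of dimension $2$, let $G$ be a reductive $Y$-group, and let $X$ be a flag scheme of $G$. Assume that $X_\kappa\to Y_\kappa$ has a rational section, that $\beta(X)=0$, and that one of the following conditions holds:
\begin{enumerate}
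\item[(i)] $\kappa$ is finite or algebraically closed;
\item[(ii)] $G$ is quasi-split over the function field of $Y_\kappa$;
\item[(iii)] the map $\Pic(Y')\to\Pic(Y'_\kappa)$ is surjective.
\end{enumerate}
Then $X\to Y$ has a section over an open subscheme which meets $Y_\kappa$.
\end{thm}

Outer forms, anisotropic kernels and bad characteristics are all allowed. For one class of surfaces the statement is as simple as for curves.

\begin{cor}\label{cor:pg}
Let $R$, $Y$, $G$ and $X$ be as in the first sentence of Theorem~\ref{thm:main}, and assume that $H^2(Y'_\kappa,\mc O)=0$. If $X_\kappa\to Y_\kappa$ has a rational section, then $X\to Y$ has a section over an open subscheme which meets $Y_\kappa$.
\end{cor}

The arithmetic consequence is the following local-global principle.

\begin{cor}\label{cor:lgp}
Let $R$ be a Henselian discrete valuation ring whose residue field $\kappa$ is finite or algebraically closed, and let $Y$ be as above. Let $F$ be the function field of $Y$, and let $F_v$ be its completion along $Y_\kappa$.
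\begin{enumerate}
\item A flag scheme $X$ of a reductive $Y$-group has an $F$-point if and only if it has an $F_v$-point and the elementary obstruction of $X_F$ vanishes.
\item A semisimple $Y$-group of type $G_2$, $F_4$ or $E_8$ has the same Tits index over $F$ as over $F_v$.
\item A nondegenerate quadratic bundle of rank at least $5$ on $Y$ is isotropic over $F$ if and only if it is isotropic over $F_v$.
\item For an Azumaya algebra $A$ on $Y$, the index of $A_F$ is the least common multiple of the period of $A_F$ and the index of $A_{F_v}$.
\end{enumerate}
\end{cor}

Part (4) is close to what the methods of \cite{dJ,Lie} provide. We list it for comparison.

\subsection{Rationally connected fibrations}
On the way we show that, over a curve, no hypothesis on $\kappa$ is needed to lift sections Zariski-locally.

\begin{thm}\label{thm:src}
Let $R$ be a Henselian local ring with residue field $\kappa$, let $C$ be a smooth projective $R$-curve with geometrically connected fibers, and let $p\colon X\to C$ be a finitely presented projective morphism. Let $s$ be a section of $p_\kappa$ along which $p$ is smooth, and assume that the generic fiber of $p_\kappa$ is smooth and separably rationally connected. Then every finite subset of $C_\kappa$ has an open neighborhood $O\subset C$ over which $p$ has a section restricting to $s$ on $O_\kappa$.
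\end{thm}

Some questions remain. The sections of \cite[Theorem 1.5]{BS} are defined on all of $C$, and we do not know whether this can be achieved when $\kappa$ is not large. Nor do we know whether (i)--(iii) can be dropped from Theorem~\ref{thm:main}. Bad reduction is not treated here.

\subsection{Sprays and proofs of the main results}
Following \cite{dJHS}, we fiber $Y$ in curves and regard a section over the surface as a section, over $\P^1$, of a space of sections over curves. The vanishing of $\beta(X)$ provides a universal torsor $\wh X\to X$. Taking sections of $\wh X$ rather than of $X$ amounts to fixing the Abel--Jacobi invariant.

The resulting space is not proper, so we replace the teeth of the combs of \cite{GHS,Kol04,BS} by \emph{sprays}. These are families of open pieces of rational curves; the word is Gromov's \cite{Gro}. In Section~\ref{sec:sprays} we show that a section lifts whenever sprays span the tangent space at its generic point. The smoothing parameters are taken in the maximal ideal of $R$, so no rational point has to be found over $\kappa$. Rational parametrizations play a similar role in the patching of \cite{HHK}.

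The heart of the paper is Section~\ref{sec:flex}, which uses the preliminaries of Section~\ref{sec:bundles}. As in \cite{DS}, a Borel subgroup over a curve can be moved along one simple root at a time, and each such motion takes place in a vector space. We prove that these motions generate all tangent directions, in every characteristic, under a positivity condition. We call this condition twisting, by analogy with \cite{dJHS,Zhu}. In Section~\ref{sec:curves} we construct the rational curves which allow us to achieve it without extending the ground field. In Section~\ref{sec:class} we change the given section so that its Picard class lifts; this is the only use of (i)--(iii). Section~\ref{sec:proof} concludes.

\subsection{Notation}
We use \cite[Expos\'es XXIV and XXVI]{SGA3} for Dynkin schemes and parabolic subgroups. Flag schemes are unchanged when $G$ is replaced by the simply connected cover of its derived group. From now on, $G$ is therefore semisimple and simply connected. For a parabolic subgroup $P$, let $P'$ be the kernel of its maximal toric quotient. It is smooth with connected fibers, and for a Borel subgroup $B$ it is the unipotent radical $U$. Lie algebras are written in Gothic letters.

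For $P$ of type $X$, the fundamental weights identify $P/P'$ with $S=\Res_{Y'/Y}\mathbb G_m$. A \emph{universal torsor} is an $S$-torsor $\wh X\to X$ which is isomorphic to $G/P'\to G/P$ \'etale-locally on $Y$. Universal torsors form an $S$-gerbe over $Y$, of class $\beta(X)$. Thus one exists if and only if $\beta(X)=0$, and it can be twisted by any element of $\Pic(Y')$. The group $G$ acts transitively on $\wh X$. The relative tangent bundle of $\wh X\to Y$ is the pullback of the bundle $\mc A=\mf g/\mf p'$ on $X$.

We recall that the Weil restriction $\Res$ of a quasi-projective scheme along a flat projective morphism of Noetherian schemes is a disjoint union of quasi-projective schemes. The Weil restriction of a smooth scheme is smooth at every section along which $H^1$ of the relative tangent bundle vanishes.

\section{Sprays and Henselian lifting}\label{sec:sprays}

\subsection{Sprays}

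\begin{defin}
Let $W\to T$ be a smooth morphism. A \emph{spray} consists of a smooth morphism $e\colon W'\to W$ and a $T$-morphism $\theta$, from an open neighborhood of $W'\times\{0\}$ in $W'\times\A^1$ to $W$, such that $\theta(w,0)=e(w)$. Its derivative along $\A^1$ at $0$ is a section $\dot\theta$ of $e^*\mc T_{W/T}$.

Let $k$ be an algebraically closed field and let $x\in W(k)$. We write $D_x\subset x^*\mc T_{W/T}$ for the span of the vectors $\dot\theta(w)$, taken over all sprays and all $w\in W'(k)$ above $x$. We say that $W\to T$ is \emph{flexible} at $x$ if $D_x=x^*\mc T_{W/T}$.
\end{defin}

The space $D_x$ does not change when $W$ is replaced by an open neighborhood of $x$.

\begin{lemma}\label{lem:points}
Let $C$ be a smooth projective connected curve over a field $\kappa$, and let $W$ be a nonempty smooth $C$-scheme. Then $W_c(\kappa(c))\neq\varnothing$ for infinitely many closed points $c\in C$.
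\end{lemma}

\begin{proof}
The generic fiber has a point over a finite separable extension $\kappa(C)(y)$, with $y\ne0$. For every large enough finite set $\Sigma\subset C$, the ring $A[y]$ is finite \'etale over $A=\mc O(C\setminus\Sigma)$ and its spectrum maps to $W$. Choose $a\in\kappa(C)^\times$ vanishing to very high order on $\Sigma$. Then $y-a$ has the same order as $y$ at the points above $\Sigma$, and has very many poles elsewhere. It therefore vanishes at a point $w$ of $\Spec A[y]$. The function $a$ is regular at the image $c$ of $w$, and so $\kappa(w)=\kappa(c)$.
\end{proof}

\subsection{Lifting over a complete base}

\begin{thm}\label{thm:lift}
Let $(R,\mf m)$ be a complete Noetherian local ring with residue field $\kappa$, let $C$ be a smooth projective $R$-curve with geometrically connected fibers, and let $W\to C$ be smooth and quasi-projective. Let $s$ be a section over $C_\kappa$, and assume that $W\to C$ is flexible at a geometric generic point of $s(C_\kappa)$. Then every finite subset $Z\subset C_\kappa$ has an open neighborhood $O\subset C$ over which $W$ has a section restricting to $s$ on $O_\kappa$.
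\end{thm}

\begin{proof}
\emph{Step 1: choice of the teeth.} Put $\mc T=s^*\mc T_{W/C}$, and let $\xi$ be a nonzero section of $\mc T^\vee\otimes\omega_{C_\kappa}$. By flexibility, there is a spray such that $\xi(\dot\theta)$ does not vanish identically on the smooth $C_\kappa$-scheme $s^*W'$. Apply Lemma~\ref{lem:points} to its nonvanishing locus, and repeat. We obtain a nonempty finite family of distinct closed points $c_i\notin Z$, sprays $(W'_i,e_i,\theta_i)$, and $\kappa(c_i)$-points $\bar w_i\in W'_i$ above $s(c_i)$, such that no nonzero $\xi$ kills all the vectors $\dot\theta_i(\bar w_i)$.

Let $A_i=\wh{\mc O}_{C,c_i}$, and let $t_i\in A_i$ lift a uniformizer of $\bar A_i=A_i/\mf mA_i$. Since $e_i$ is smooth, $\bar w_i$ extends to a point $w_{i,0}\in W'_i(\bar A_i)$ above $s$. Let $O_n$ be the complement of the $c_i$ in $C\otimes R/\mf m^{n+1}$; it is affine. Serre duality gives
\begin{equation}\label{eq:cousin}
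\bigoplus_i\mc T\otimes\bar A_i[1/t_i]
=H^0(O_0,\mc T)+\bigoplus_i\bigl(\mc T\otimes\bar A_i+\bar A_i\,t_i^{-1}\dot\theta_i(w_{i,0})\bigr).
\end{equation}

\emph{Step 2: formal lifting.} Put $A_{i,n}=A_i/\mf m^{n+1}A_i$. We construct compatible sections $s_n$ of $W$ over $O_n$, points $w_{i,n}\in W_i'(A_{i,n})$ over $C$, and elements $q_{i,n}\in\mf mA_{i,n}$, such that
\begin{equation}\label{eq:match}
s_n=\theta_i(w_{i,n},q_{i,n}/t_i)\quad\text{in }W(A_{i,n}[1/t_i]).
\end{equation}
The right side is defined because $q_{i,n}/t_i$ is nilpotent. We start with $s_0=s$.

Given the data at level $n$, lift them arbitrarily to level $n+1$, and put $I=\mf m^{n+1}/\mf m^{n+2}$. The failure of \eqref{eq:match} is an element of $\bigoplus_i\mc T\otimes\bar A_i[1/t_i]\otimes_\kappa I$. Changing the lift of $s_n$ alters it by an arbitrary element of $H^0(O_0,\mc T)\otimes I$. Changing that of $w_{i,n}$ alters it by an arbitrary element of $\mc T\otimes\bar A_i\otimes I$, as $e_i$ is smooth. Adding $\delta\in\bar A_i\otimes I$ to the lift of $q_{i,n}$ alters it by $\delta t_i^{-1}\dot\theta_i(w_{i,0})$. By \eqref{eq:cousin}, the failure can be removed. Let $w_i\in W'_i(A_i)$ and $q_i\in\mf mA_i$ be the limits.

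\emph{Step 3: algebraization.} Embed $W$ in $\P^r_C$. Then $s_n$ defines a line subbundle $\mc L_n\subset\mc O^{r+1}$ on $O_n$. Near $(\bar w_i,0)$, the map $\theta_i$ is given by $r+1$ polynomials in the coordinate of $\A^1$, with coefficients in $\mc O_{W_i',\bar w_i}$, one of which has invertible constant term. Evaluate them at $(w_i,q_i/t_i)$ and clear the powers of $t_i$. This gives a vector of $A_i^{r+1}$ which, by \eqref{eq:match}, generates $\mc L_n$ over $A_{i,n}[1/t_i]$ for every $n$.

By formal gluing, the $\mc L_n$ thus extend compatibly to line bundles on $C\otimes R/\mf m^{n+1}$ with maps to $\mc O^{r+1}$. Grothendieck's existence theorem gives a line bundle $\mc L$ on $C$ and a map $\mc L\to\mc O^{r+1}$. It defines a section of $\P^r_C$ on a neighborhood of $O_0$ which induces all the $s_n$. By Krull's intersection theorem, this section lands in $W$ on a smaller neighborhood.
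\end{proof}

\subsection{Proof of Theorem~\ref{thm:src}}

\begin{rmk}\label{rmk:complete}
We shall twice reduce to a complete base, in the following way. A Henselian local ring is a filtered colimit, with local transition maps, of Henselizations of local rings of finitely generated $\mathbb Z$-algebras. Finitely presented data over $R$ and $\kappa$ descend to one of these rings and its residue field. A section near a finite subset of the closed fiber of a projective scheme is defined on the nonvanishing locus of some $y\in H^0(\mc O(m))$ with $m\gg0$. The pairs formed by $y$ and such a section define a functor which is locally of finite presentation. By Artin approximation \cite[Theorem 1.12]{Art}, a pair over the completion can be replaced by a pair over the Henselization with the same closed fiber.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:src}]
By Remark~\ref{rmk:complete} we may assume that $R$ is complete and Noetherian. Let $W$ be the smooth locus of $p$, and let $W'\subset\underline{\Hom}_C(\P^1_C,W)$ be the open subscheme of very free curves in the fibers. Evaluation at $0$ is a smooth morphism $W'\to W$, so the universal curve is a spray. By \cite[IV, Theorem 3.9]{Kol96}, a very free curve $\gamma$ passes through the geometric generic point $x$ of $s(C_\kappa)$. Since $H^1(\gamma^*\mc T_{W/C}(-2))=0$, the derivatives at $0$ of the deformations of $\gamma$ fixing $\gamma(0)=x$ cover a dense subset of the tangent space. So $W\to C$ is flexible at $x$, and Theorem~\ref{thm:lift} applies.
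\end{proof}

\section{Positive bundles and twisting Borel subgroups}\label{sec:bundles}

\subsection{Positive bundles on a curve}
Let $C$ be a smooth projective connected curve of genus $g$ over an algebraically closed field. A vector bundle $\mc E$ on $C$ is \emph{$N$-positive} if $H^1(\mc E\otimes\mc M^{-1})=0$ for every line bundle $\mc M$ of degree at most $N$. We use the following properties.
\begin{enumerate}
\item[(P1)] The condition is stable under extensions, and passes from the source to the target of a generically surjective map. It is open in families, since $\Pic^N(C)$ is proper.
\item[(P2)] If $\mc E$ is $N$-positive and $\deg\mc M=N-1$, then $\mc E\otimes\mc M^{-1}$ is globally generated. Hence $\mc E$ is filtered by line bundles of degree at least $N-1$.
\item[(P3)] Let $\pi$ be a connected \'etale cover of $C$ of degree $n$. If $\pi^*\mc E$ is filtered by line bundles of degree at least $n(N+2g)$, then $\mc E$ is $N$-positive. Indeed, the trace $\pi_*\pi^*\mc E\to\mc E$ is surjective.
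\end{enumerate}
We write $\Gamma^j$ for divided powers, and $\tau^{[j]}$ for the $j$-th divided power of a section.

\begin{lemma}\label{lem:mult}
Let $\mc E$ and $\mc F$ be $(14g+3)$-positive, and let $1\leq j\leq3$. The sections $\tau^{[j]}\otimes v$, with $\tau\in H^0(\mc E)$ and $v\in H^0(\mc F)$, span $H^0(\Gamma^j\mc E\otimes\mc F)$.
\end{lemma}

\begin{proof}
First let $\mc E$ and $\mc F$ be line bundles of degree at least $14g+2$. Write $\mc E$ as a product of line bundles $\mc N$ of degrees between $2g+1$ and $4g+1$. Each $\mc N$ has two sections $a,b$ without common zero. If $\deg\mc M\geq14g+2$, then $H^1(\mc M\otimes\mc N^{-j})=0$, and the Koszul complex of $(a^j,b^j)$ shows that
\[
H^0(\mc N^j\otimes\mc M)=a^jH^0(\mc M)+b^jH^0(\mc M).
\]
Applying this to each factor in turn proves the claim.

In general, filter $\mc E$ and $\mc F$ as in (P2), with graded pieces $\mc E_i$ and $\mc F_l$. All steps of these filtrations have vanishing $H^1$, so sections of graded pieces lift. Expanding $(\sum c_i\tau_i)^{[j]}$ in the scalars $c_i$, we see that the span contains every section $\prod_i\tau_i^{[j_i]}\otimes v$ with $\sum j_i=j$. Now $\Gamma^j\mc E\otimes\mc F$ is filtered by the line bundles $\bigotimes_i\mc E_i^{j_i}\otimes\mc F_l$. By the first case, these sections span $H^0$ of each graded piece.
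\end{proof}

Our source of positivity is the next observation.

\begin{lemma}\label{lem:graph}
Let $Z$ be an integral projective variety, let $X\to Z$ be projective, and let $\mc F$ be a vector bundle on $X$. Let $Z^\circ\subset Z$ be dense and open, and let $\phi\colon Z^\circ\times\P^1\to X$ be a $Z$-morphism such that $\phi^*\mc F$ is ample on every fiber $\P^1$. Then there are $c$, $r$ and a map
\[
\bigl(\mc O_Z(-c)\boxtimes\mc O_{\P^1}(1)\bigr)^{\oplus r}\longrightarrow\mc F
\]
on the closure of the graph of $\phi$ in $X\times\P^1$, which is surjective above $Z^\circ$.
\end{lemma}

\begin{proof}
Push $\mc F\boxtimes\mc O_{\P^1}(-1)$ forward from this closure to $Z$. The resulting coherent sheaf generates it above $Z^\circ$, and is globally generated after a twist.
\end{proof}

\subsection{The bundles attached to a Borel subgroup}\label{sub:borel}
Let $G$ be a simply connected group over any base, let $\Delta$ be its Dynkin scheme, and let $\mc B$ be its scheme of Borel subgroups. For a Borel subgroup $B$ and an open and closed subscheme $a\subset\Delta$, let $P_a\supset B$ be the parabolic subgroup whose Levi subgroups have diagram $a$.

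For a simple root $\alpha$ we have $P'_\alpha/U=\A^2\setminus\{0\}$, on which $P'_\alpha$ acts through $\SL_2$. This plane is identified with its tangent space $\mc V_\alpha=\mf p'_\alpha/\mf u$, which is an extension
\begin{equation}\label{eq:ext}
0\longrightarrow\mc O\longrightarrow\mc V_\alpha\longrightarrow\mc L_\alpha\longrightarrow0,\qquad\mc L_\alpha=\mf p_\alpha/\mf b.
\end{equation}
The lines in $\mc V_\alpha$ are the points of the \emph{$\alpha$-line} $P_\alpha/B\subset\mc B$, and $\mc O$ corresponds to $B$. The direct sum $\mc V(B)=\bigoplus_\alpha\mc V_\alpha\subset\mf g/\mf u$ is defined over the base. So is the partial sum $\mc V_a$ over the vertices of $a$.

Suppose that no two vertices of $a$ are adjacent. Then $P'_a/U$ is locally a product of punctured planes, on which $P'_a$ and the automorphisms of $(G,B,a)$ act linearly. Therefore $G/U\to G/P'_a$ is an open subscheme of a vector bundle, whose fiber at the identity is $\mc V_a$.

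Two adjacent vertices of a Dynkin diagram can be conjugate under an automorphism only if they are the middle vertices of a component of type $A_{2n}$. Let $a_0\subset\Delta$ consist of all these middle vertices. Then $P'_{a_0}/U$ is locally a product of copies of
\[
\SL_3/U=\{(x,\xi)\in(\A^3\setminus\{0\})^2: x\cdot\xi=0\}.
\]
This is open in the punctured cone over a smooth quadric of dimension $4$, which is a flag variety of $\SL_4$. Again $P'_{a_0}$ and the automorphisms of $(G,B)$ act linearly. Therefore $G/U\to G/P'_{a_0}$ is open in a universal torsor over a flag scheme of a simply connected group $G^\dagger$ over $G/P'_{a_0}$, whose diagram has all its components of type $A_3$.

Restricting to the identity section, we attach to $B$ a group $G^\dagger$ over the base and a parabolic subgroup $P^\dagger$, with $\mf g^\dagger/(\mf p^\dagger)'=\mf p'_{a_0}/\mf u$. Let $\mc B^+\to\mc B$ be the projective scheme of pairs $(B,B^\dagger)$, where $B^\dagger\subset P^\dagger$ is a Borel subgroup of $G^\dagger$. It carries the vector bundle
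\[
\mc V^+=\mc V(B)\oplus\mc V(B^\dagger).
\]
If $G$ has no component of type $A_{2n}$, then $\mc B^+=\mc B$ and $\mc V^+=\mc V(B)$.

\begin{defin}
Let $G$ be a simply connected group over a smooth projective connected curve of genus $g$ over an algebraically closed field. A Borel subgroup of $G$ is \emph{twisting} if it lifts to a section of $\mc B^+$ along which $\mc V^+$ is $(16g+4)$-positive.
\end{defin}

\section{Flexibility of spaces of sections}\label{sec:flex}

\begin{thm}\label{thm:flex}
Let $T$ be a locally Noetherian scheme, let $C\to T$ be a smooth projective curve with geometrically connected fibers, let $G$ be a simply connected $C$-group, and let $\wh X\to X$ be a universal torsor over a flag scheme of $G$. Let $x$ be a point of $\mc X=\Res_{C/T}\wh X$ with values in an algebraically closed field $k$. Assume that the parabolic subgroup $P\subset G_{C_k}$ defined by $x$ contains a twisting Borel subgroup $B$. Then $\mc X\to T$ is smooth and flexible at $x$.
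\end{thm}

\begin{proof}
The case $a_0\neq\varnothing$ will appeal once, in Step 3, to the case $a_0=\varnothing$. Apart from this, we treat both together.

\emph{Step 1: vanishing.} Let $\Theta$ be the monodromy group of $\Delta$ over $C_k$, let $n$ be its order, and let $\pi$ be the corresponding Galois cover. Let $H$ be the semidirect product of $\Theta$ with the standard Borel subgroup of the split adjoint form of $G$. Every Borel subgroup of $G_{C_k}$ defines an $H$-torsor, and so turns $H$-modules into vector bundles on $C_k$. We use the symbols $\mf g$, $\mf p_a$, $\mc V_a$, and so on, also for the underlying $H$-modules.

Call an $H$-module \emph{negative} if each of its weights is a nonempty sum of negative roots. For a twisting Borel subgroup, (P2) shows that the quotients $\mc L_\alpha$ of $\pi^*\mc V(B)$ have degree at least $n(16g+3)$. By (P3),
\begin{equation}\label{eq:neg}
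\text{the bundle attached to a negative module is $(14g+3)$-positive.}
\end{equation}
Each of $\mf g/\mf u$, $\mf p'/\mf u$ and $\mf p/\mf b$ is an extension of a negative module by a direct summand, possibly zero, of $\mc V(B)$. So their $H^1$ vanishes, as does that of the quotient $\mf g/\mf p'$. In particular $\mc X$ is smooth at $x$. The same argument gives $H^1(\mf p^\dagger/\mf b^\dagger)=0$, so $B^\dagger$ deforms along with $B$. Hence being twisting is an open condition in families over $k$.

\emph{Step 2: passage to $G/U$.} The scheme $\Res_{C/T}(\wh X\times_X\mc B)$ is smooth over $T$ at $(x,B)$. Let $T_1$ be a connected \'etale neighborhood of this point, smooth over $T$, over which the connected components of $\Delta_{C_k}$ extend to open and closed subschemes. Over $C_{T_1}$ we have subgroups $B\subset P$ and an isomorphism $\wh X\simeq G/P'$. Put $\mc Z=\Res_{C_{T_1}/T_1}(G/U)$.

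Since $H^1(\mf p'/\mf u)=0$, the map $\mc Z\to\mc X\times_TT_1$ is smooth at the identity section $z_0\in\mc Z(k)$. Sprays on $\mc Z\to T_1$ near $z_0$ therefore project to sprays on $\mc X\to T$. It is enough to prove that $\mc Z\to T_1$ is flexible at $z_0$.

Every point $z$ of $\mc Z$ defines a Borel subgroup $B_z$, and we denote the associated bundles by a subscript $z$. Shrink $\mc Z$ so that $H^1$ vanishes everywhere for $\mc V(B_z)$ and $(\mf g/\mf u)_z$. Let $\Sigma$ be the open set of $k$-points of the fiber of $\mc Z\to T_1$ through $z_0$ for which $B_z$ is twisting. The tangent space at $z\in\Sigma$ is $H^0((\mf g/\mf u)_z)$.

\emph{Step 3: translations.} From now on, $a$ denotes a connected component of $\Delta_{C_k}\setminus a_0$. Let
\[
p_a\colon\mc Z\longrightarrow\mc Z_a=\Res_{C_{T_1}/T_1}(G/P'_a).
\]
By Section~\ref{sub:borel} and cohomology and base change, $\mc Z$ is open in a vector bundle over an open subscheme of $\mc Z_a$. Trivialize this bundle near $p_a(z)$, with fiber $\A^m$. The spray $(w,\tau,\zeta)\mapsto w+\zeta\tau$, with parameter $\tau\in\A^m$, shows that
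\begin{equation}\label{eq:vert}
D_z\supset\ker(dp_a)=H^0(\mc V_{a,z}).
\end{equation}
If $(W',e,\theta)$ is a spray, then $(w,\tau,\zeta)\mapsto\theta(w,\zeta)+\tau$ is a spray parametrized by an open subscheme of $W'\times\A^m$. Its direction has the same image under $dp_a$ as that of $\theta$. Hence
\begin{equation}\label{eq:transl}
dp_a(D_z)=dp_a(D_{z'})\qquad\text{whenever }p_a(z)=p_a(z').
\end{equation}
Finally, apply the theorem to the group $G^\dagger$ over the base $\mc Z_{a_0}$. It shows that $\mc Z\to\mc Z_{a_0}$ is flexible at every $z\in\Sigma$, and so
\begin{equation}\label{eq:middle}
D_z\supset H^0((\mf p'_{a_0}/\mf u)_z).
\end{equation}

\emph{Step 4: propagation.} Let $\mf v_0=\mf p_{a_0}+\sum_a\mf p_a$. Call an $H$-submodule $\mf v$ with $\mf v_0\subset\mf v\subset\mf g$ \emph{good} if $H^0((\mf v/\mf u)_z)\subset D_z$ for all $z\in\Sigma$. Since $\mf v_0/\mf u=\mf p'_{a_0}/\mf u\oplus\bigoplus_a\mc V_a$, the module $\mf v_0$ is good by \eqref{eq:vert} and \eqref{eq:middle}. Let $\mf v$ be a maximal good module. We claim that it is stable under every $P_a$.

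Suppose that it is not stable under $P_a$, and put $u(y)=\prod_{\alpha\in a}u_{-\alpha}(y_\alpha)$. The polynomial map
\[
y\longmapsto\Ad u(y)\in\Hom(\mf v/\mf p_a,\mf g/\mf v)
\]
vanishes at $0$. It is nonzero on some coordinate axis, where it has degree at most $3$. So its lowest homogeneous part has degree $j\in\{1,2,3\}$. This part is the initial form, at the base point, of the $H$-equivariant map $pB\mapsto\Ad(p)\mf v$ from $P_a/B$ to a Grassmannian. It is therefore an $H$-equivariant polynomial map on $\mf p_a/\mf b$.

Put $\mf w=\mf v/\mf p'_a$. Composing with $\mc V_a\to\mf p_a/\mf b$, we obtain a nonzero $H$-linear map
\[
\mu\colon\Gamma^j\mc V_a\otimes\mf w\longrightarrow\mf g/\mf v.
\]
Let $\mf v'/\mf v$ be its image. We will show that $\mf v'$ is good, which is a contradiction.

Fix $z\in\Sigma$ and put $\bar D=dp_a(D_z)\subset H^0((\mf g/\mf p'_a)_z)$. The module $\mf w$ is an extension of a negative module by a direct summand of $\mc V(B)$. So $\mf w_z$ is $(14g+3)$-positive.

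Let $\tau\in H^0(\mc V_{a,z})$ and $v\in H^0(\mf w_z)$. For $\epsilon$ in a neighborhood of $0$ in $\A^1_k$, the point $z_\epsilon=z+\epsilon\tau$ lies in $\Sigma$. The spaces $H^0(\mf w_{z_\epsilon})$ form a vector bundle over this neighborhood, inside the fixed space $H^0((\mf g/\mf p'_a)_z)$. They are contained in $\bar D$, by \eqref{eq:transl}, the goodness of $\mf v$ and the vanishing of $H^1(\mc V_{a,z_\epsilon})$. Extend $v$ to a local section $v(\epsilon)$ of this bundle. All the Taylor coefficients of $v(\epsilon)$ lie in $\bar D$.

\'Etale-locally on $C_k$, the group $B_{z_\epsilon}$ is the conjugate of $B_z$ by $u(\epsilon\bar\tau+O(\epsilon^2))$, where $\bar\tau$ is the image of $\tau$ in $\mf p_a/\mf b$. Hence
\[
v(\epsilon)\equiv\epsilon^j\mu(\tau^{[j]}\otimes v)+O(\epsilon^{j+1})\pmod{\mf w_z}.
\]
The $j$-th Taylor coefficient is thus an element of $\bar D\cap H^0((\mf v'/\mf p'_a)_z)$ lifting $\mu(\tau^{[j]}\otimes v)$.

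The kernel of $\mu$ contains $\Gamma^j\mc V_a\otimes(\mf p_a/\mf p'_a)$, with a negative quotient. The bundle attached to this submodule has vanishing $H^1$, by (P2) and (P3), because $\pi^*(\mf p_a/\mf p'_a)_z$ is trivial. By \eqref{eq:neg}, the map $\mu$ is therefore surjective on global sections. By Lemma~\ref{lem:mult}, the elements $\mu(\tau^{[j]}\otimes v)$ span $H^0((\mf v'/\mf v)_z)$. Since $\bar D\supset H^0(\mf w_z)$, we get $\bar D\supset H^0((\mf v'/\mf p'_a)_z)$. By \eqref{eq:vert}, the module $\mf v'$ is good. This proves the claim.

\emph{Step 5: conclusion.} The module $\mf v$ contains $\mf p_{a_0}\supset\mf b$, and its set of roots is stable under the simple reflections outside $a_0$. It therefore contains all the roots of any component which is not of type $A_{2n}$. In type $A_{2n}$ these reflections generate $\mf S_n\times\mf S_n$. Under this group, every negative root is conjugate to a positive root or to one of the three negative roots of the middle $\SL_3$. So $\mf v=\mf g$, and $D_{z_0}$ is the whole tangent space.
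\end{proof}

\section{Rational curves in flag varieties}\label{sec:curves}

We shall use the following fact. On $\P^1$, a nonsplit extension of a line bundle of positive degree by $\mc O$ is ample. Indeed, a quotient line bundle of degree at most $0$ would split it.

\begin{prop}\label{prop:curve}
Let $K$ be an infinite field, let $G$ be a simply connected $K$-group, let $X$ be a flag variety of $G$, and let $P\in X(K)$. There exists $\phi\colon\P^1_K\to X$, with $\phi(0)=P$, having the following properties.
\begin{enumerate}
\item Let $\Omega\supset K$ be the function field of a curve over an algebraically closed field. For some $n\geq1$, the map $z\mapsto\phi(z^n)$ lifts to a map $\psi\colon\P^1_\Omega\to\mc B^+$ such that $\psi^*\mc V^+$ is ample.
\item The bundle $\phi^*\mc A$ is ample.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: torus orbits.} Let $P_0\subset P$ be a minimal parabolic $K$-subgroup, let $X_0=G/P_0$, and let $P_0^-$ be an opposite subgroup, with common Levi subgroup $L$. Minimal parabolic subgroups are conjugate, so $P_0^-\in X_0(K)$. Choose a central cocharacter $\lambda$ of $L$ whose weights on $\mf g/\mf p_0$ are positive. The points $x\in X_0$ such that $\lambda(z)x$ tends to $P_0$ as $z\to0$ form the open orbit of $P_0^-$. Those for which it tends to $P_0^-$ as $z\to\infty$ form the open orbit of $P_0$. A divisor missing both orbits would be stable under $P_0$ and $P_0^-$, hence under $G$. So the complement $N$ of the union of the two orbits has codimension at least $2$.

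Let $x\in X_0(K)$ lie in both orbits, and let $\mc B_x$ be the fiber of $\mc B\to X_0$. The map $(z,b)\mapsto\lambda(z)b$ extends to a morphism
\[
\Phi\colon\P^1\times\mc B_x\longrightarrow\mc B.
\]
To see this at $z=0$, write $x=uP_0$ with $u$ in the unipotent radical of $P_0^-$. Then $\lambda(z)b=\lambda(z)u\lambda(z)^{-1}\cdot u^{-1}b$, because $\lambda$ fixes the Borel subgroups contained in $P_0$. The argument at $\infty$ is the same. We claim the following, over $\bar K$.
\begin{enumerate}
\item[(a)] If $\alpha$ is in the diagram of $L$, then $\Phi^*\mc V_\alpha$ is the pullback of $\mc V_\alpha|_{\mc B_x}$.
\item[(b)] If $\alpha$ is not in the diagram of $L$, and the image in $X_0$ of the $\alpha$-line through $b$ misses $N$, then $\Phi^*\mc V_\alpha$ is ample on $\P^1\times\{b\}$.
\end{enumerate}
In (a), the action of $\lambda$ gives an isomorphism over $\mathbb G_m\times\mc B_x$. It extends because $\lambda$ acts trivially on the fibers of $\mc V_\alpha$ above $P_0$ and $P_0^-$.

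In (b), the $\alpha$-lines embed in $X_0$. So $\lambda$ acts on $\mc L_\alpha$ with positive weight at $\Phi(0,b)$ and with negative weight at $\Phi(\infty,b)$, and $\mc L_\alpha$ has positive degree. Suppose that \eqref{eq:ext} splits. The splitting is unique, hence invariant under $\lambda$. It gives a point $b'$ on the $\alpha$-line through $b$ whose limits at $0$ and at $\infty$ both differ from those of $b$. The image of $b'$ then lies in $N$, a contradiction.

The $\alpha$-lines whose images meet $N$ sweep out a proper closed subset of $\mc B$. So the hypothesis of (b) holds for all $\alpha$ on a dense open $K$-subscheme $\mc B^\circ$. Since $X_0$ is rational, we may choose $x$ in the image of $\mc B^\circ$. Let $\phi$ be the image in $X$ of the curve $z\mapsto\lambda(z)x$.

\emph{Step 2: lifting to $\mc B$.} For a quasi-split group we have $X_0=\mc B$, and Step 1 gives a rational curve in $\mc B$ along which every $\mc V_\alpha$ is ample. Over $\Omega$ every reductive group is quasi-split, by the theorem of Steinberg and Borel--Springer \cite[8.6]{BoS}. Apply this to the derived group of a Levi subgroup of $x$. We get $\psi_0\colon\P^1_\Omega\to\mc B_x$ along which $\mc V_\alpha$ is ample for all $\alpha$ in the diagram of $L$. After a general translation, $\psi_0$ meets $\mc B^\circ$.

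Put $\psi_1(z)=\Phi(z^n,\psi_0(z))$. If $\alpha$ is in the diagram of $L$, then $\psi_1^*\mc V_\alpha$ is ample by (a). Otherwise, by (b) and Lemma~\ref{lem:graph}, the pullback of $\mc V_\alpha$ to $\P^1\times\P^1$ is generated by copies of $\mc O(1,-c)$ above a dense open subset of the second factor. So $\psi_1^*\mc V_\alpha$ is generically generated by copies of $\mc O(n-c)$, and is ample for $n>c$.

For such $n$, the bundle $\psi_1^*(\mf g/\mf u)$ is an iterated extension of $\mc V(B)$ and of products of the $\mc L_\alpha$. It is therefore ample, and so is its quotient $\mc A$. This proves (2). Likewise $\mc A^\dagger=\psi_1^*(\mf p'_{a_0}/\mf u)$ is ample.

\emph{Step 3: lifting to $\mc B^+$.} Replace $\psi_1(z)$ by $\psi_1(z^4)$, so that all summands of $\mc A^\dagger$ have degree at least $4$. Work first over $\bar\Omega$, with a single factor $\SL_4$ of $G^\dagger$. There is an exact sequence
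\[
0\longrightarrow\mc O\longrightarrow\mc A^\dagger\longrightarrow\mc W_1\otimes\mc W_2\longrightarrow0,
\]
where $\mc W_1$ and $\mc W_2$ have rank $2$. Choosing $B^\dagger$ amounts to choosing line subbundles $\ell_i\subset\mc W_i$. Then $\mc V(B^\dagger)$ is the sum of the two bundles $\mc W_i\otimes\ell_i^{-1}$ and of the preimage $\Pi\subset\mc A^\dagger$ of $\ell_1\otimes\ell_2$.

Let $\ell_i$ have degree one less than the smaller summand of $\mc W_i$, and embed it by a general section $v_i$ of the ample bundle $\mc W_i\otimes\ell_i^{-1}$. Then $\deg(\ell_1\otimes\ell_2)\geq2$. As $v_1$, $v_2$ and $f\in H^0(\ell_1\otimes\ell_2(-2))$ vary, the products $fv_1\otimes v_2$ span $H^0(\mc W_1\otimes\mc W_2(-2))$. The coboundary from this space to $H^1(\mc O(-2))$ is nonzero, because $H^1(\mc A^\dagger(-2))=0$. So for general $v_1,v_2$ the extension $\Pi$ is nonsplit, hence ample.

The $\P(\mc W_i)$ of all the factors descend to a conic bundle over $\P^1_{\Omega'}$, for a finite \'etale $\Omega$-algebra $\Omega'$. It is the projectivization of a vector bundle, since $\Br(\P^1_{\Omega'})=\Br(\Omega')=0$. The tuples $(v_i)$ are therefore parametrized by an affine space over $\Omega$, and a general $\Omega$-point gives $\psi$.
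\end{proof}

\section{The Picard class of a rational section}\label{sec:class}

Let $R$, $Y$, $G$ and $X$ be as in the first sentence of Theorem~\ref{thm:main}, and let $\wh X\to X$ be a universal torsor. Fix a very ample bundle $\mc O(1)$ on $Y$. Put $K=\kappa(Y_\kappa)$, and let $\Lambda\subset\Pic(Y'_\kappa)$ be the image of $\Pic(Y')$.

Let $v$ be a prime divisor of $Y_\kappa$, and let $\wh{\mc O}_v\subset K_v$ be the completions. As $X$ is proper, every $\wh\sigma\in\wh X(K_v)$ lies in $s\cdot\wh X(\wh{\mc O}_v)$ for a unique $s\in S(K_v)/S(\wh{\mc O}_v)$. We view $s$ as a divisor $\dv_v\wh\sigma$ on $Y'_\kappa$, supported above $v$. It is a locally constant function of $\wh\sigma$. Every $\sigma\in X(K)$ has a lift $\wh\sigma\in\wh X(K)$. The class $c(\sigma)\in\Pic(Y'_\kappa)$ of $\sum_v\dv_v\wh\sigma$ is that of the torsor $\sigma^*\wh X$, which is defined away from finitely many points.

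\begin{lemma}\label{lem:class}
Let $\phi\colon\P^1_K\to X_K$ be a morphism, and let $\wh\phi\colon\A^1_K\to\wh X_K$ lift its restriction to $\A^1_K$. For every sufficiently large finite set $\Sigma$ of prime divisors of $Y_\kappa$, the following holds. If $h\in K^\times$ has no pole in $\Sigma$ and its polar divisor belongs to some $|\mc O(m)|$, then
\[
c(\phi(h))-c(\phi(0))\equiv\sum_{v\in\Sigma}\bigl(\dv_v\wh\phi(h)-\dv_v\wh\phi(0)\bigr)\pmod\Lambda.
\]
The term indexed by $v$ vanishes when $v(h)$ is large.
\end{lemma}

\begin{proof}
We can write $\wh\phi(z)=\nu(z)\wh\phi_\infty(1/z)$, where $\wh\phi_\infty$ is a morphism on $\A^1_K$ and $\nu$ is a cocharacter of $S_K$. Let $\Sigma$ contain all $v$ for which $\wh\phi$ or $\wh\phi_\infty$ does not extend over $\mc O_v$. For $v\notin\Sigma$, the divisor $\dv_v\wh\phi(h)$ is zero if $v(h)\geq0$, and is that of $\nu(h)$ otherwise. The sum of these divisors has class $\nu_*\mc O(-m)$. On each connected component of $Y'_\kappa$ this is a power of $\mc O(1)$. These components lift to $Y'$ because $R$ is Henselian, so the class lies in $\Lambda$. The last assertion follows from local constancy.
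\end{proof}

\begin{lemma}\label{lem:curveclass}
Let $\sigma\in X(K)$, and let $D'\subset Y'_\kappa$ be an integral curve which maps birationally onto its image in $Y_\kappa$. If $G$ is quasi-split over $\kappa(D')$, there exists $\sigma_1\in X(K)$ such that $c(\sigma_1)\equiv c(\sigma)-[D']\pmod\Lambda$.
\end{lemma}

\begin{proof}
Let $v$ be the image of $D'$. The point $\sigma$ is a parabolic subgroup $P$ defined over $\mc O_v$. Over this ring, choose a lift $\wh\sigma$, an opposite subgroup with unipotent radical $U^-$, and a cocharacter $\lambda$ of the center of the common Levi subgroup which contracts $U^-$.

By Hensel's lemma, this Levi subgroup contains a Borel subgroup and a maximal torus in it over $\wh{\mc O}_v$. The curve $D'$ singles out a simple root $\alpha$ outside the Levi subgroup, defined over $\wh{\mc O}_v$. Let $\varpi$ be a uniformizer. In the copy of $\SL_2$ attached to $\alpha$ we have
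\[
u_{-\alpha}(\varpi^{-1})\in\SL_2(\wh{\mc O}_v)\,\alpha^\vee(\varpi^{-1})\,U_\alpha(K_v).
\]
Hence $\dv_v(u_{-\alpha}(\varpi^{-1})\wh\sigma)=-D'$. Since $U^-$ is an affine space, some $u\in U^-(K)$ also satisfies $\dv_v(u\wh\sigma)=-D'$.

Put $\wh\phi(z)=\lambda(z)u\lambda(z)^{-1}\wh\sigma$. Then $\wh\phi(0)=\wh\sigma$, and $\dv_v\wh\phi(h)=-D'$ whenever $v(h)=0$. Let $\Sigma\ni v$ be as in Lemma~\ref{lem:class}. Choose sections $y_0,y_1$ of some $\mc O(m)$ with finitely many common zeros, such that $y_1$ vanishes on every divisor of $\Sigma\setminus\{v\}$ and neither vanishes on $v$. We may take $\sigma_1=\phi((y_1/y_0)^d)$ with $d\gg0$.
\end{proof}

\begin{prop}\label{prop:class}
Assume that $X(K)\neq\varnothing$ and that one of the conditions \textup{(i)--(iii)} of Theorem~\ref{thm:main} holds. Then $c(\sigma)\in\Lambda$ for some $\sigma\in X(K)$.
\end{prop}

\begin{proof}
There is nothing to prove under (iii). In the other cases, $G$ is quasi-split over the function field of every regular projective curve $D'\subset Y'_\kappa$. Under (ii) this follows from the properness of $\mc B$. For $\kappa$ algebraically closed it is \cite[8.6]{BoS}. For $\kappa$ finite, $G$ has good reduction at every place of $\kappa(D')$, so it is quasi-split there by Lang's theorem. By Harder's Hasse principle \cite{Har}, a semisimple group over a global function field which is quasi-split at every place is quasi-split.

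Let $Y''$ be a connected component of $Y'_\kappa$. Apply Lemma~\ref{lem:points} over a smooth curve in $Y_\kappa$. It gives a closed point $y''\in Y''$ with the same residue field as its image $y$. Let $\mc L$ be very ample on $Y''$. For every $m\gg0$, some regular curve $D'\in|\mc L^m|$ contains $y''$ and no other point above $y$. This follows from Bertini's theorem, in the form of \cite[Theorem 1.2]{Poo} when $\kappa$ is finite. The curve $D'$ is connected, hence integral. By Nakayama's lemma, $D'\to Y_\kappa$ is a closed immersion over a neighborhood of $y$. So Lemma~\ref{lem:curveclass} applies to $D'$.

Every class $\gamma\in\Pic(Y'')$ is congruent modulo $\Lambda$ to a very ample class, and so is $-\gamma$. Modulo $\Lambda$, we may therefore subtract from $c(\sigma)$ first $(m+1)\gamma$ and then $-m\gamma$. In this way we can subtract any class.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and its corollaries}\label{sec:proof}

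\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\beta(X)=0$, there is a universal torsor $\wh X$. By Proposition~\ref{prop:class}, after twisting it we have a point $\sigma_0\in X(K)$ with $c(\sigma_0)=0$. In other words, $\wh X_\kappa$ has a section away from finitely many points of $Y_\kappa$. We shall use only this property. By Remark~\ref{rmk:complete}, we may thus assume that $R$ is complete and Noetherian.

Let $\phi\colon\P^1_K\to X_K$ be given by Proposition~\ref{prop:curve}, with $\phi(0)=\sigma_0$. Choose a closed subset $E\subsetneq Y_\kappa$ outside which $\phi$ is a morphism and $\phi^*\mc A$ is fiberwise ample. We require $E$ to contain a set $\Sigma$ as in Lemma~\ref{lem:class}.

\emph{Step 1: a pencil and a function.} There are sections $x_0,x_1\in H^0(Y,\mc O(m))$, for some $m$, such that on $Y_\kappa$ the curve $\{x_0=0\}$ is smooth and the base locus $\{x_0=x_1=0\}$ is finite and disjoint from $E$. Indeed, first choose $x_1$ vanishing on no component of $E$. Then choose $x_0$, of degree a large multiple of that of $x_1$, by Bertini's theorem or \cite[Theorem 1.2]{Poo}. Finally, replace $x_1$ by a power.

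Every irreducible component of a geometric member of this pencil on $Y_\kappa$ contains a base point, by ampleness. So no such component lies in $E$.

Choose $x_2\in H^0(Y_\kappa,\mc O(em))$, for some $e$, vanishing on $E$ and at no base point. Put
\[
h=\frac{x_2^2}{x_0^ex_2+x_1^{2e}}\in K^\times.
\]
The numerator and the denominator have the finite common zero locus $E_1=\{x_1=x_2=0\}$. So $h$ vanishes along every curve in $E$, and its polar divisor belongs to $|\mc O(2em)|$.

Moreover, $h$ is nonconstant on every component of every geometric member of the pencil. Indeed, it has the value $\infty$ at the base points, so it suffices to see that the denominator does not vanish identically. If $x_0=0$ on the component, the denominator is $x_1^{2e}$. Otherwise $x_1=tx_0$, and it is $x_0^e(x_2+t^{2e}x_0^e)$, whose second factor is nonzero at the base points.

Let $C$ be the geometric generic member of the pencil on $Y_\kappa$. It is smooth and connected. Let $n$ and $\psi$ be given by Proposition~\ref{prop:curve} for its function field $\Omega$. We put
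\[
\sigma=\phi(h^{nd})\in X(K),\qquad d\gg0.
\]
By Lemma~\ref{lem:class}, we have $c(\sigma)\in\Lambda$. The section $\psi(h^d)$ of $\mc B^+$ over $C$ lies above $\sigma|_C$. By Lemma~\ref{lem:graph}, the bundle $\mc V^+$ along it is generically generated by copies of a line bundle whose degree tends to infinity with $d$. By (P1),
\begin{equation}\label{eq:twist}
\text{the parabolic subgroup $\sigma|_C$ contains a twisting Borel subgroup.}
\end{equation}

\emph{Step 2: blowing up.} Resolve the indeterminacies of $\sigma$ and $h$ by blowing up closed points above $E\cup E_1$. Each center is cut out locally by two regular parameters. Lifting them gives, as $R$ is Henselian, a regularly immersed closed subscheme which is finite and flat over $R$. Its blow-up is flat over $R$ and commutes with passage to the closed fiber. We thus obtain $Y^\sharp\to Y$, flat over $R$, such that $\sigma$ and $h$ are morphisms on $Y^\sharp_\kappa$.

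The class of the $S$-torsor $\sigma^*\wh X$ on $Y^\sharp_\kappa$ differs from the pullback of $c(\sigma)$ by a combination of total transforms of exceptional curves of $(Y^\sharp\times_YY')_\kappa$. These lift to exceptional divisors of $Y^\sharp\times_YY'$, and $c(\sigma)$ lifts too. Hence some twist $\wh X^\sharp$ of $\wh X\times_YY^\sharp$ has a section $\wh\sigma$ over $Y^\sharp_\kappa$ lying above $\sigma$.

Let $\wt Y\subset Y^\sharp\times\P^1$ be the divisor $t_0x_1=t_1x_0$. It is flat and projective over $\P^1_R$. The section $\wh\sigma$ defines a section $s$ over $\P^1_\kappa$ of
\[
\mc X=\Res_{\wt Y/\P^1_R}\bigl(\wh X^\sharp\times_{Y^\sharp}\wt Y\bigr).
\]

\emph{Step 3: smoothness along $s$.} Let $Y_1\subset Y_\kappa\times\P^1$ be the total space of the pencil, and let $Z\subset Y_1\times\P^1$ be the closure of the graph of $h$. We have morphisms
\[
\pi\colon\wt Y_\kappa\longrightarrow Z\xrightarrow{\ \rho\ }Y_1,\qquad f\colon Y_1\longrightarrow\P^1_\kappa.
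\]
Since $E\cup E_1$ misses the base locus, $\pi$ is a sequence of blow-ups of regular closed points. The bundle $\sigma^*\mc A$ is a quotient of $\pi^*\mf g$, and so $R^1\pi_*\sigma^*\mc A=0$.

By Step 1, the map $(f\rho,h)\colon Z\to\P^1\times\P^1$ is finite. So $h^*\mc O(1)$ is ample relative to $f\rho$. Let $c$ and $r$ be given by Lemma~\ref{lem:graph} for $\phi$ and $\mc A$; they do not depend on $d$. Consider the line bundle $\mc M=h^*\mc O(nd)\otimes\mc O_Y(-c)$ on $Z$. For $d\gg0$, Serre vanishing gives $R^1(f\rho)_*\mc M=0$, and hence $R^1f_*(\rho_*\mc M)=0$.

Pull back the map of Lemma~\ref{lem:graph} along $(\sigma,h^{nd})$ and push it forward to $Y_1$. We get a map $\rho_*\mc M^{\oplus r}\to\pi_*\sigma^*\mc A$ which is surjective outside $E\cup E_1$. This set is finite over $\P^1_\kappa$, and the fibers of $f$ are curves. So $R^1f_*(\pi_*\sigma^*\mc A)=0$.

By the Leray spectral sequence and base change, $H^1(\wt Y_t,\sigma^*\mc A)=0$ for every $t\in\P^1_\kappa$. Therefore $s$ has an open neighborhood $W\subset\mc X$ which is smooth and quasi-projective over $\P^1_R$.

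\emph{Step 4: lifting.} Near the generic point of $\P^1_\kappa$, the morphism $\wt Y\to\P^1_R$ is a smooth curve with geometrically connected fibers. By \eqref{eq:twist} and Theorem~\ref{thm:flex}, the morphism $W\to\P^1_R$ is flexible at the geometric generic point of $s$. By Theorem~\ref{thm:lift}, it has a section over an open subscheme $O\subset\P^1_R$ which meets $\P^1_\kappa$. This is a section of $\wh X^\sharp$, and so gives a section of $X$, over $\wt Y_O$. Finally, $\wt Y\to Y$ is an isomorphism over a neighborhood of the generic point of $Y_\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pg}]
Put $X'=X\times_YY'$. Flag varieties have no higher coherent cohomology with coefficients in $\mc O$, so $H^2(X'_\kappa,\mc O)=H^2(Y'_\kappa,\mc O)=0$. The Picard stacks of $X'$ and $Y'$ are thus smooth over $R$ along the closed fiber. Hence all line bundles on $X'_\kappa$ and $Y'_\kappa$ lift. In particular (iii) holds.

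The class $\beta(X_\kappa)$ vanishes generically on the regular scheme $Y'_\kappa$, so it vanishes. A line bundle on $X'_\kappa$ realizing the fundamental weights lifts to $X'$. The lift still realizes them, as every component of $Y'$ meets the closed fiber. So $\beta(X)=0$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lgp}]
(1) Both conditions are clearly necessary. Conversely, an $F_v$-point of $X$ specializes to a rational section over $Y_\kappa$. Since $Y'$ is regular, the vanishing of $\beta(X)$ over $F$ implies that $\beta(X)=0$. Now apply Theorem~\ref{thm:main}.

(2) These groups are both adjoint and simply connected, so $\beta(X)=0$ for each of their flag schemes.

(3) For the quadric bundle $X$ we have $Y'=Y$, and $\mc O_X(1)$ realizes the fundamental weight.

(4) The least common multiple $d$ divides the index of $A_F$. If $d<\deg A$, let $X$ be the scheme of right ideals of $A$ of reduced dimension $d$. It has an $F_v$-point, and $\beta(X)=\pm d[A]$ vanishes over $F$. By (1) it has an $F$-point, and so the index of $A_F$ divides $d$.
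\end{proof}

\end{document}
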